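\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The second moment of spinor $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blomer's asymptotic formula for the second moment of twisted spinor $L$-functions of Siegel cusp forms of large weight. An approximate functional equation in two variables removes the off-diagonal main term, so that we need neither evaluations of symplectic exponential sums nor asymptotic expansions of Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

When a moment of $L$-functions is computed from a formula of Petersson type, the Kloosterman sums sometimes produce a main term of their own. Extracting it can be the hardest part of the work, even when its only effect is to cancel a piece of the diagonal. This happens in Blomer's evaluation \cite{Bl} of the second moment of spinor $L$-functions on ${\rm GSp}(4)$. We show that the two cancelling terms can be removed at the outset, and that elementary estimates suffice for what remains.

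Let $k \geq 6$ be even, and let $\mathcal{B}_k$ be an orthogonal Hecke eigenbasis, with real Fourier coefficients, of the space of Siegel cusp forms of weight $k$ for ${\rm Sp}_4(\mathbb{Z})$. For $F \in \mathcal{B}_k$ we use the normalizations
$$F(Z) = \sum_{T} a_F(T) (\det T)^{\frac{k}{2} - \frac{3}{4}} e(\tr (TZ)), \quad \| F \|^2 = \int_{{\rm Sp}_4(\mathbb{Z}) \backslash \mathbb{H}_2} |F(Z)|^2 (\det Y)^{k-3}\, dX\, dY,$$
where $T$ runs over positive definite half-integral matrices. The harmonic weights are
$$\omega_{F, k} = c_k \frac{a_F(I)^2}{\| F \|^2}, \quad c_k = \frac{\pi^{1/2}}{4} (4\pi)^{3-2k} \Gamma(k-3/2)\Gamma(k-2).$$
Let $q_1, q_2$ be fundamental discriminants, where we allow the value $1$. We write $L(s, F \times \chi_{q_j})$ for the spinor $L$-function twisted by the Kronecker symbol $\chi_{q_j}$, with central point $s = 1/2$. The characters $\chi_{-4q_j} = \chi_{-4}\chi_{q_j}$ and $\chi_{q_1q_2} = \chi_{q_1}\chi_{q_2}$ need not be primitive. Put
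\begin{equation}\label{defZ}
\begin{split}
\gamma(s) & = (1-s^2) (2\pi)^{-2s}\, \Gamma(1+s) \frac{\Gamma(k-1+s)}{\Gamma(k-1)},\\
Z_j(s) & = |q_j|^{2s} \gamma(s) L(1+s, \chi_{q_j}) L(1+s, \chi_{-4q_j}),
\end{split}
\end{equation}
and
\begin{equation}\label{defM}
\mathcal{M} = 4 \res_{t=0}\, \res_{s=0} \frac{Z_1(s) Z_2(t) L(1+s+t, \chi_{q_1q_2})}{st}.
\end{equation}
The following is the main result of \cite{Bl}, where it appears as Theorem 2.

\begin{theorem}\label{thm1}
For even $k \geq 6$, fundamental discriminants $q_1, q_2$ and $\varepsilon > 0$ we have
\begin{equation}\label{main}
\sum_{F \in \mathcal{B}_k} \omega_{F, k} L(1/2, F \times \chi_{q_1}) L(1/2, F \times \chi_{q_2}) = \mathcal{M} + O_{\varepsilon}\bigl(|q_1q_2|^{80} k^{-1/2+\varepsilon}\bigr).
\end{equation}
In this formula $\mathcal{M}$ may be replaced with
\begin{align}
& \tfrac{4}{3} L(1, \chi_{-4})^2 P_3(\log k) && \text{if } q_1 = q_2 = 1, \label{a1}\\
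& 2 L(1, \chi_{-4})^3 P_2(\log k) && \text{if } \{q_1, q_2\} = \{1, -4\}, \label{a2}
\end{align}
for certain monic polynomials $P_3$, $P_2$ of degrees $3$ and $2$. If $q_1, q_2 \notin \{1, -4\}$ are distinct, then
\begin{equation}\label{a3}
\mathcal{M} = 4 L(1, \chi_{q_1}) L(1, \chi_{-4q_1}) L(1, \chi_{q_2}) L(1, \chi_{-4q_2}) L(1, \chi_{q_1q_2}).
\end{equation}
\end{theorem}

The exponent $80$ only makes the polynomial dependence on $q_1, q_2$ explicit and has not been optimized. The proof in \cite{Bl} is written for coprime $q_1, q_2$, and the general case is asserted there in a footnote. Coprimality plays no role below.

Blomer multiplies two approximate functional equations, which gives a double Mellin integral with kernel $1/(st)$, and applies Kitaoka's version \cite{Ki} of the Petersson formula. In the rank 2 term, a sum over integral matrices $C$, he performs Poisson summation. An integral representation for products of Bessel functions and Olver's uniform expansion show that only the zero frequency for $C \in {\rm GO}_2(\mathbb{Z})$ matters \cite[Lemma 3]{Bl}. The corresponding averages of symplectic Kloosterman sums are evaluated \cite[Lemma 4]{Bl} and summed over $C$. Finally, the functional equation of $\zeta_{\mathbb{Q}(i)}$ shows that the result cancels the contribution of a pole of the diagonal term at $s = -t$. We know of no other proof. Waibel \cite{Wa} builds on the same evaluation in the level aspect, and Li and Qi \cite{LQ} treat Asai $L$-functions by a parallel method. A further application of Kitaoka's formula, to standard $L$-functions, has been given by Blomer and Das \cite{BD}.

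Our proof replaces the kernel $1/(st)$ with
\begin{equation}\label{kernel}
\frac{1}{st} - \frac{s}{t^3} = \frac{(t+s)(t-s)}{st^3}.
\end{equation}
By the functional equation, the added term contributes nothing for each individual $F$. On the arithmetic side, the factor $t+s$ removes the pole at $s = -t$. The factor $t-s$ forces the weight function $V(x, y)$ of the approximate functional equation to have integral zero along every hyperbola $xy = r^2$. The Bessel kernel in the rank 2 term is constant on these hyperbolas. Hence the zero frequency vanishes \emph{for every $C$ separately}, whatever the values of the Kloosterman sums may be. For the other frequencies we integrate along the same hyperbolas, and the second derivative test saves $k^{1/2}$. Thus we only need to know that the Kloosterman sums are periodic and satisfy the trivial bound, and we never use the oscillation of a Bessel function.

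The surrounding framework is that of \cite{Bl}: the combination of Andrianov's and Kitaoka's formulae, the factor $1-s^2$ in \eqref{defZ}, the trivial estimation of the rank 1 term, and Poisson summation in the rank 2 term. Giving the test function of an approximate functional equation zeros at unwanted poles is a familiar device for shifted moments, see for instance \cite{Yo, CIS, BCR}. Integration along hyperbolas after Poisson summation occurs in a classical derivation of Voronoi's formula. The new ingredient is the kernel \eqref{kernel}, and in particular its zero at $s = t$.

\medskip

\textbf{Notation and conventions.} From now on $0 < \varepsilon < 1/10$ is fixed, and
$$\ell = k - 3/2, \quad Q = (q_1q_2)^2, \quad P = Qk^{\varepsilon}.$$
Implied constants may depend on $\varepsilon$ and on other fixed exponents or orders of derivatives, but never on $k, q_1, q_2$. The letter $C$ denotes an integral 2-by-2 matrix with $\det C \neq 0$, and $\| C \| \geq 1$ is its operator norm. There are $O(R^4)$ such matrices with $\| C \| \leq R$.

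\section{The approximate functional equation}

We use two known facts about spinor $L$-functions. First, for $F \in \mathcal{B}_k$ the function
$$\Lambda_j(s) = |q_j|^{2s} \gamma(s) L(1/2 + s, F \times \chi_{q_j})$$
is entire, decays rapidly in vertical strips, and satisfies
\begin{equation}\label{fe}
\Lambda_j(s) = \Lambda_j(-s).
\end{equation}
This is the functional equation of Andrianov \cite[Theorem 3.1.1]{An} for $q_j = 1$ and of Krieg and Raum \cite{KR} in general; for the analytic properties see also \cite{PSS}. The factor $1-s^2$ in $\gamma(s)$ removes the poles at $s = \pm 1$ that occur for untwisted Saito--Kurokawa lifts. Secondly, Andrianov's identity \cite[Theorem 2.4.1]{An} states that
$$a_F(I) L(s, F) = \zeta(s+1/2) L(s+1/2, \chi_{-4}) \sum_{m \geq 1} \frac{a_F(mI)}{m^s}.$$
Twisting both Dirichlet series by $\chi_{q_j}$ gives
\begin{equation}\label{andr}
a_F(I) \Lambda_j(s) = Z_j(s) \sum_{m \geq 1} \frac{a_F(mI) \chi_{q_j}(m)}{m^{1/2+s}}.
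\end{equation}
The series converges absolutely for $\Re s > 2$, by Hecke's bound $a_F(mI) \ll_F m^{3/2}$.

For $x, y > 0$ we define
\begin{equation}\label{defV}
V(x, y) = \int_{(3)} \int_{(3)} G(s, t) x^{-s} y^{-t} \frac{ds\, dt}{(2\pi i)^2}, \quad G(s, t) = 4 Z_1(s) Z_2(t) \Bigl(\frac{1}{st} - \frac{s}{t^3}\Bigr).
\end{equation}

\begin{lemma}\label{lem1}
For $F \in \mathcal{B}_k$ we have
\begin{equation}\label{approx}
a_F(I)^2 \prod_{j=1}^2 L(1/2, F \times \chi_{q_j}) = \sum_{m, n \geq 1} \frac{\chi_{q_1}(m) \chi_{q_2}(n) a_F(mI) a_F(nI)}{\sqrt{mn}} V(m, n).
\end{equation}
For fixed $\sigma, \tau > 0$ and $i, j \in \mathbb{N}_0$ the weight function satisfies
\begin{equation}\label{boundV}
x^i y^j \partial_x^i \partial_y^j V(x, y) \ll \Bigl(\frac{Qk}{x}\Bigr)^{\sigma} \Bigl(\frac{Qk}{y}\Bigr)^{\tau},
\end{equation}
and for every $r > 0$ we have
\begin{equation}\label{vanish}
\int_0^{\infty} V\Bigl(x, \frac{r^2}{x}\Bigr) \frac{dx}{x} = 0.
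\end{equation}
\end{lemma}

\textbf{Proof.} By \eqref{fe}, the functions $\Lambda_j(s)/s$ and $s\Lambda_j(s)$ are odd. Moving the contour to $\Re s = -3$ and substituting $s \mapsto -s$, we therefore find
$$2\int_{(3)} \frac{\Lambda_j(s)}{s} \frac{ds}{2\pi i} = \Lambda_j(0) = L(1/2, F \times \chi_{q_j}), \qquad \int_{(3)} s \Lambda_j(s) \frac{ds}{2\pi i} = 0.$$
Consequently
$$\Lambda_1(0) \Lambda_2(0) = 4 \int_{(3)} \int_{(3)} \Lambda_1(s) \Lambda_2(t) \Bigl(\frac{1}{st} - \frac{s}{t^3}\Bigr) \frac{ds\, dt}{(2\pi i)^2},$$
and \eqref{approx} follows on inserting \eqref{andr}.

Since $|\Gamma(k-1+s)| \leq \Gamma(k-1+\Re s)$, Stirling's formula gives
\begin{equation}\label{boundgamma}
\gamma(s) \ll k^{\Re s} e^{-|s|}
\end{equation}
in any fixed vertical strip inside $\Re s \geq -1/2$. Hence $Z_j(s) \ll (Qk)^{\sigma} e^{-|s|}$ on $\Re s = \sigma > 0$. We obtain \eqref{boundV} by moving the contours in \eqref{defV} to $\Re s = \sigma$, $\Re t = \tau$ and differentiating.

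Finally, the substitution $s = t + iv$ in \eqref{defV} gives
$$V\Bigl(x, \frac{r^2}{x}\Bigr) = \frac{1}{2\pi} \int_{\mathbb{R}} \phi(v) x^{-iv} dv, \quad \phi(v) = \int_{(3)} G(t+iv, t) r^{-2t} \frac{dt}{2\pi i}.$$
The function $\phi$ is continuous and integrable, and the integral in \eqref{vanish} converges absolutely by \eqref{boundV}. By Fourier inversion it equals $\phi(0)$, which vanishes because $G(t, t) = 0$. \qed

\section{The Petersson formula}

We need Kitaoka's formula only for the scalar matrices $mI$ and $nI$. Let $\Gamma_{\infty}$ be the group of matrices $\left(\begin{smallmatrix} I & \ast \\ 0 & I \end{smallmatrix}\right)$ in ${\rm Sp}_4(\mathbb{Z})$, and put
$$K(m, n; C) = \sum e\bigl(m \tr(C^{-1}D) + n \tr(AC^{-1})\bigr),$$
where $\left(\begin{smallmatrix} A & \ast \\ C & D \end{smallmatrix}\right)$ runs over the classes in $\Gamma_{\infty} \backslash {\rm Sp}_4(\mathbb{Z}) / \Gamma_{\infty}$ with lower left block $C$. This sum is periodic modulo $\det C$ in both $m$ and $n$. A class is determined by the symmetric matrix $C^{-1}D$ modulo $1$. If $c_1 \mid c_2$ are the elementary divisors of $C$, there are at most $c_1^2c_2$ possibilities for this matrix, so
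\begin{equation}\label{boundK}
|K(m, n; C)| \leq |\det C|^{3/2}.
\end{equation}
Let $\| C \| = \mu_1 \geq \mu_2 > 0$ be the singular values of $C$, and for $r > 0$ let
$$\mathcal{J}_C(r) = \int_0^{\pi/2} J_{\ell}\Bigl(\frac{4\pi r \sin\theta}{\mu_1}\Bigr) J_{\ell}\Bigl(\frac{4\pi r \sin\theta}{\mu_2}\Bigr) \sin\theta \, d\theta.$$
We quote the following from \cite[Sections 2--4]{Ki}, combined with the inner product formula for Poincar\'e series \cite[(3.1.1)]{KST}.\footnote{The numerical constant in the last term is given as corrected in \cite[Remark 1]{Bl}. Its value does not matter for our proof.}

\begin{lemma}[Kitaoka]\label{lem2}
For even $k \geq 6$ and $m, n \in \mathbb{N}$ we have
\begin{displaymath}
\begin{split}
c_k \sum_{F \in \mathcal{B}_k} \frac{a_F(mI) a_F(nI)}{\| F \|^2} = \delta_{m=n} & + \frac{(-1)^{k/2} \sqrt{2} \pi}{8} \sum_{c, d \geq 1} \frac{H(m, n; c, d)}{c^{3/2} d^{1/2}} J_{\ell}\Bigl(\frac{4\pi mn}{cd}\Bigr)\\
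& + \pi^2 \sum_{C} \frac{K(m, n; C)}{|\det C|^{3/2}} \mathcal{J}_C(\sqrt{mn}).
\end{split}
\end{displaymath}
Here $H(m, n; c, d)$ is a sum of roots of unity, at most $2c^2$ for each pair of primitive vectors $u, v \in \mathbb{Z}^2$ with $n|u|^2 = m|v|^2 = d$.
\end{lemma}

The three summands are called the diagonal, the rank 1 term and the rank 2 term. The divisor bound for sums of two squares shows that
\begin{equation}\label{boundH}
H(m, n; c, d) \ll c^2 d^{\varepsilon}, \qquad H(m, n; c, d) = 0 \ \text{ unless } m \mid d \text{ and } n \mid d.
\end{equation}

\section{Sums of Bessel functions}

For $x > 0$ and $\nu \geq 0$ we have the standard formulae \cite[10.14.1, 10.14.4, 10.6.1, 10.22.57]{DLMF}
$$|J_{\nu}(x)| \leq \min\Bigl(1, \frac{(x/2)^{\nu}}{\Gamma(\nu+1)}\Bigr), \quad 2J_{\nu}' = J_{\nu-1} - J_{\nu+1}, \quad \int_0^{\infty} J_{\ell}(x)^2 \frac{dx}{x} = \frac{1}{2\ell}.$$
As $\Gamma(\ell+1) \geq (\ell/e)^{\ell} \geq (k/4)^{\ell}$, the first one implies
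\begin{equation}\label{bessel1}
|J_{\ell}(x)| \leq \Bigl(\frac{2x}{k}\Bigr)^{\beta}, \quad |\mathcal{J}_C(r)| \leq \Bigl(\frac{8\pi r}{k \| C \|}\Bigr)^{\beta} \qquad (0 \leq \beta \leq \ell).
\end{equation}
Since $\mu_1\mu_2 \geq 1$, we have $\mu_1^{-1} \leq \mu_2^{-1} \leq \| C \|$, so the first two give
\begin{equation}\label{bessel2}
\mathcal{J}_C^{(j)}(r) \ll_j \| C \|^j \qquad (0 \leq j \leq \ell).
\end{equation}
The third, together with the Cauchy--Schwarz inequality for each fixed $\theta$, gives
\begin{equation}\label{bessel3}
\int_0^{\infty} |\mathcal{J}_C(r)| \frac{dr}{r} \leq \frac{1}{2\ell}.
\end{equation}
These bounds suffice to estimate the rank 2 term, even with arbitrary periodic coefficients.

\begin{lemma}\label{lem3}
For each $C$ let $\rho_C : \mathbb{Z}^2 \rightarrow \mathbb{C}$ be periodic modulo $N = |q_1q_2 \det C|$ in both variables, with $|\rho_C| \leq 1$. Put
$$f_C(x, y) = \frac{V(x, y)}{\sqrt{xy}} \mathcal{J}_C(\sqrt{xy}).$$
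Then
$$\sum_C \sum_{m, n \geq 1} \rho_C(m, n) f_C(m, n) \ll P^{40} k^{-1/2}.$$
\end{lemma}

\textbf{Proof.} \emph{Truncation.} Let $\alpha > 0$ be fixed with $2\alpha + 2 \leq \ell$. Combining \eqref{bessel1} for $\beta = 2\alpha+2$ with \eqref{boundV} for $\sigma, \tau \in \{1/2, 2\alpha + 1/2\}$, we get
\begin{equation}\label{decay}
f_C(x, y) \ll \Bigl(\frac{Q}{\| C \|}\Bigr)^{2\alpha+2} \Bigl(\frac{x}{Qk} + \frac{Qk}{x}\Bigr)^{-\alpha} \Bigl(\frac{y}{Qk} + \frac{Qk}{y}\Bigr)^{-\alpha}.
\end{equation}
The choice $\alpha = 5/4$ shows that the sum in the lemma converges absolutely and is $O(Q^7k^2)$. This settles the case of bounded $k$. We may therefore assume $\ell \geq 6 + 4/\varepsilon$ and take $\alpha = 2 + 2/\varepsilon$. The matrices with $\| C \| > P$ then contribute
$$\ll (Qk)^2 P^4 (Q/P)^{2\alpha+2} \leq P^6k^{-2}.$$
There remain $O(P^4)$ matrices. We fix one of them and show that its contribution is $O(P^{36}k^{-1/2})$.

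Choose a smooth function $0 \leq w \leq 1$ that equals $1$ on $[kP^{-3}, kP^3]$, is supported in $\mathcal{I} = [\frac{1}{2}kP^{-3}, 2kP^3]$ and satisfies $x^j w^{(j)}(x) \ll_j 1$. Put
$$W(x, y) = w(x) w(y) V(x, y), \quad g(x, y) = w(x) w(y) f_C(x, y).$$
Wherever $g \neq f_C$, one of the last two brackets in \eqref{decay} is at least $P^2$. Hence
\begin{equation}\label{cutoff}
\sum_{m, n \geq 1} |(f_C - g)(m, n)| + \int_0^{\infty}\!\! \int_0^{\infty} |f_C - g| \, dx\, dy \ll \frac{Q^{2\alpha+2} (Qk)^2}{P^{2(\alpha-2)}} = Q^8 k^{-2},
\end{equation}
and we may replace $f_C$ with $g$. By \eqref{boundV} with $\sigma = \tau = 1$ we have
\begin{equation}\label{boundW}
x^i y^j \partial_x^i \partial_y^j W(x, y) \ll P^8.
\end{equation}

\emph{Poisson summation.} We have $N \leq P^3$, and Poisson summation in residue classes modulo $N$ gives
$$\Bigl|\sum_{m, n} \rho_C(m, n) g(m, n)\Bigr| \leq \sum_{\xi, \eta \in N^{-1}\mathbb{Z}} |\widehat{g}(\xi, \eta)|, \quad \widehat{g}(\xi, \eta) = \iint g(x, y) e(-\xi x - \eta y)\, dx\, dy.$$
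On $\mathcal{I}^2$ the quantities $1/x$, $1/y$, $\sqrt{y/x}$ and $\sqrt{x/y}$ are $O(P^3)$. Thus \eqref{bessel2} and \eqref{boundW} show that $\partial_x^j g, \partial_y^j g \ll P^{11+4j}$ for fixed $j \leq \ell$. Integrating by parts, we obtain
$$\widehat{g}(\xi, \eta) \ll k^2 P^{17} \Bigl(\frac{P^4}{\max(|\xi|, |\eta|)}\Bigr)^j.$$
With $j = \lceil 4/\varepsilon \rceil$, the frequencies with $\max(|\xi|, |\eta|) > P^5$ contribute $\ll k^2 N^2 P^{27-j} \leq P^{33} k^{-2}$. There are $O(P^{16})$ other frequencies, so it is enough to prove
\begin{equation}\label{goal}
\widehat{g}(\xi, \eta) \ll P^{20} k^{-1/2} \qquad (\xi, \eta \in N^{-1}\mathbb{Z}).
\end{equation}

\emph{Integration along hyperbolas.} The substitution $y = r^2/x$ gives
\begin{equation}\label{hyper}
\widehat{g}(\xi, \eta) = 2 \int_0^{\infty} \mathcal{J}_C(r) \int_0^{\infty} W\Bigl(x, \frac{r^2}{x}\Bigr) e\Bigl(-\xi x - \frac{\eta r^2}{x}\Bigr) \frac{dx}{x} \, dr.
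\end{equation}
If $\xi = \eta = 0$, we replace $W$ with $V$, which costs $O(Q^8k^{-2})$ by \eqref{cutoff}. The inner integral then vanishes by \eqref{vanish}, and \eqref{goal} follows.

Otherwise we may assume $\eta \neq 0$, after interchanging the roles of $x$ and $y$ if necessary. Then $|\eta| \geq P^{-3}$. The inner integral in \eqref{hyper} runs over the interval on which both $x$ and $y = r^2/x$ lie in $\mathcal{I}$. There the second derivative of the phase has absolute value
$$2|\eta| y x^{-2} \gg P^{-12} k^{-1}.$$
The amplitude $x^{-1} W(x, r^2/x)$ vanishes at the endpoints. Its derivative is $O(P^8x^{-2})$ by \eqref{boundW}, so its total variation is $O(P^{11}k^{-1})$. The second derivative test \cite[Lemma 4.4]{Ti} states that $\int e(\varphi(x))\, dx \ll \lambda^{-1/2}$ over any interval on which the real smooth function $\varphi$ satisfies $|\varphi''| \geq \lambda > 0$. After one partial integration, it bounds the inner integral by
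$$\ll (P^{12}k)^{1/2} \cdot P^{11}k^{-1} = P^{17} k^{-1/2}.$$
Only $r \leq 2kP^3$ contributes to \eqref{hyper}, and $\int_0^{2kP^3} |\mathcal{J}_C(r)|\, dr \ll P^3$ by \eqref{bessel3}. This proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm1}}

We multiply \eqref{approx} by $c_k \| F \|^{-2}$, sum over $F$ and apply Lemma \ref{lem2}. The left hand side of \eqref{main} becomes $\Sigma_0 + \Sigma_1 + \Sigma_2$, corresponding to the diagonal, the rank 1 term and the rank 2 term.

By \eqref{defV}, the diagonal contribution is
$$\Sigma_0 = \sum_{m \geq 1} \frac{\chi_{q_1q_2}(m)}{m} V(m, m) = \int_{(\varepsilon)} \int_{(\varepsilon)} G(s, t) L(1+s+t, \chi_{q_1q_2}) \frac{ds\, dt}{(2\pi i)^2}.$$
The factor $t+s$ in \eqref{kernel} cancels the possible pole of the last $L$-function. In the region $\Re s, \Re t > -1$ the integrand is therefore singular only along $s = 0$ and $t = 0$. By \eqref{boundgamma} and the convexity bound for Dirichlet $L$-functions, it is
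$$\ll Q^2 k^{\Re (s + t)} e^{-(|s| + |t|)/2} \qquad (-1/2 \leq \Re s, \Re t \leq \varepsilon, \quad |s|, |t| \geq \varepsilon).$$
We replace each of the two contours with the union of the line of real part $-1/2$ and the circle of radius $\varepsilon$ about $0$. The three resulting integrals that involve a line are $O(Q^2k^{-1/2+\varepsilon})$. The integral over the two circles is
$$4 \res_{t=0}\, \res_{s=0} Z_1(s) Z_2(t) L(1+s+t, \chi_{q_1q_2}) \Bigl(\frac{1}{st} - \frac{s}{t^3}\Bigr).$$
As $sZ_1(s)$ is holomorphic at $s = 0$, the term $s/t^3$ does not contribute to the inner residue. Comparing with \eqref{defM}, we conclude that
$$\Sigma_0 = \mathcal{M} + O(Q^2k^{-1/2+\varepsilon}).$$

In the rank 1 term we write $m = bm'$ and $n = bn'$ with $(m', n') = 1$. By \eqref{boundH} we may assume $d = bm'n'h$ with $h \in \mathbb{N}$, and the argument of the Bessel function is then $4\pi b/(ch)$. We apply \eqref{boundV} with $\sigma = \tau = 3/4 + \varepsilon$, the bound \eqref{boundH}, and \eqref{bessel1} with $\beta = 2$. This gives
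\begin{displaymath}
\begin{split}
\Sigma_1 & \ll \sum_{b, m', n', c, h} \frac{(Qk)^{3/2+2\varepsilon}}{(b^2m'n')^{5/4+\varepsilon}} \cdot \frac{c^{1/2}}{(bm'n'h)^{1/2-\varepsilon}} \Bigl(\frac{b}{chk}\Bigr)^2\\
& \leq \frac{Q^2}{k^{1/2-2\varepsilon}} \sum_{b, m', n', c, h} \frac{1}{b^{1+\varepsilon} (m'n')^{7/4} c^{3/2} h^{5/2-\varepsilon}} \ll Q^2 k^{-1/2+2\varepsilon}.
\end{split}
\end{displaymath}

For the rank 2 term we use Lemma \ref{lem3} with
$$\rho_C(m, n) = \chi_{q_1}(m) \chi_{q_2}(n) \frac{K(m, n; C)}{|\det C|^{3/2}},$$
which has the required period and is bounded by $1$ in view of \eqref{boundK}. We obtain
$$\Sigma_2 \ll P^{40} k^{-1/2} = |q_1q_2|^{80} k^{-1/2+40\varepsilon}.$$
Replacing $\varepsilon$ with $\varepsilon/40$ proves \eqref{main}.

It remains to evaluate $\mathcal{M}$ in the three special cases. If $q_1, q_2 \notin \{1, -4\}$ are distinct, all five characters occurring in \eqref{defM} are non-principal, and setting $s = t = 0$ in the numerator gives \eqref{a3}. In the other two cases we use that $\Gamma(k-1+s)/\Gamma(k-1) = k^s(1 + O(1/k))$ for $|s| \leq 1$. By Cauchy's formula on small circles, replacing this quotient with $k^s$ in \eqref{defZ} changes $\mathcal{M}$ by $O(k^{-1+\varepsilon})$ and turns it into a polynomial in $\log k$. The function $Z_j$ has a simple pole at $0$, with residue $L(1, \chi_{-4})$ if $q_j = 1$ and $\frac{1}{2}L(1, \chi_{-4})$ if $q_j = -4$. For $q_1 = q_2 = 1$ the leading term of the polynomial is thus
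$$4 L(1, \chi_{-4})^2 \res_{t=0}\, \res_{s=0} \frac{k^{s+t}}{s^2t^2(s+t)} = 4 L(1, \chi_{-4})^2 \Bigl(\frac{1}{2} - \frac{1}{6}\Bigr) (\log k)^3,$$
and for $\{q_1, q_2\} = \{1, -4\}$ it is
$$2 L(1, \chi_{-4})^3 \res_{t=0}\, \res_{s=0} \frac{k^{s+t}}{s^2t^2} = 2 L(1, \chi_{-4})^3 (\log k)^2.$$
This gives \eqref{a1} and \eqref{a2}. \qed

\begin{thebibliography}{DLMF}

\bibitem[An]{An} A. N. Andrianov, \emph{Euler products corresponding to Siegel modular forms of genus 2}, Russian Math. Surveys \textbf{29} (1974), no. 3, 45--116.

\bibitem[BCR]{BCR} S. Bettin, V. Chandee, M. Radziwi\l\l, \emph{The mean square of the product of the Riemann zeta-function with Dirichlet polynomials}, J. Reine Angew. Math. \textbf{729} (2017), 51--79.

\bibitem[Bl]{Bl} V. Blomer, \emph{Spectral summation formula for ${\rm GSp}(4)$ and moments of spinor $L$-functions}, J. Eur. Math. Soc. \textbf{21} (2019), 1751--1774. Numbering as in arXiv:1602.00780.

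\bibitem[BD]{BD} V. Blomer, S. Das, \emph{Moments and joint nonvanishing of symplectic $L$-functions}, arXiv:2604.21195.

\bibitem[CIS]{CIS} J. B. Conrey, H. Iwaniec, K. Soundararajan, \emph{The sixth power moment of Dirichlet $L$-functions}, Geom. Funct. Anal. \textbf{22} (2012), 1257--1288.

\bibitem[DLMF]{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem[Ki]{Ki} Y. Kitaoka, \emph{Fourier coefficients of Siegel cusp forms of degree two}, Nagoya Math. J. \textbf{93} (1984), 149--171.

\bibitem[KST]{KST} E. Kowalski, A. Saha, J. Tsimerman, \emph{Local spectral equidistribution for Siegel modular forms and applications}, Compos. Math. \textbf{148} (2012), 335--384.

\bibitem[KR]{KR} A. Krieg, M. Raum, \emph{The functional equation for the twisted spinor $L$-series of genus 2}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 29--52.

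\bibitem[LQ]{LQ} C. Li, Z. Qi, \emph{On the second moment of $L(1/2, {\rm As}(f))$}, arXiv:2607.13490.

\bibitem[PSS]{PSS} A. Pitale, A. Saha, R. Schmidt, \emph{Transfer of Siegel cusp forms of degree 2}, Mem. Amer. Math. Soc. \textbf{232} (2014), no. 1090.

\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem[Wa]{Wa} F. Waibel, \emph{Moments of spinor $L$-functions and symplectic Kloosterman sums}, arXiv:1805.11502.

\bibitem[Yo]{Yo} M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions}, Ann. of Math. (2) \textbf{173} (2011), 1--50.

\end{thebibliography}

\end{document}
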